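\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}{Lemma}[section]
\newtheorem{COR}{Corollary}[section]
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\pf}{\noindent\textbf{Proof}. }
\newcommand{\eop}{\hfill$\square$\medskip}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}
\begin{document}

\title{Universal Polytopes from Reflection Groups\\ over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Monson and Schulte obtain finite regular polytopes by reducing
crystallographic string Coxeter groups modulo an odd prime $p$. For every such
polytope of rank $n\geq 6$, and every $p\geq 11$, we decide whether the
universal polytope with the same facets and vertex-figures is finite.
Spherical and Euclidean types aside, it is infinite precisely when the modular
polytope is locally toroidal, or when it or its dual has cubical facets. In
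all other cases the modular polytope is itself universal. This gives infinitely
many finite universal polytopes, with orthogonal groups as automorphism groups,
in each rank $n\geq 6$.
\end{abstract}

\section{Introduction and Notation}\label{intro}

A basic question about abstract regular polytopes is how far the facets and
vertex-figures determine the whole. If some regular polytope has facets
$\mathcal K$ and vertex-figures $\mathcal L$, then one such polytope, the
\textit{universal} polytope $\{\mathcal K,\mathcal L\}$, covers all the others
\cite[4A2]{arp}. The problem is to decide when it is finite. Gr\"unbaum
\cite{Gru} raised this problem in the toroidal case, and several chapters of
\cite{arp} are devoted to it.

The modular construction of Monson and Schulte \cite{ms1,ms2,ms3} supplies
finite regular polytopes in every rank. In \cite[\S 4]{ms3} the locally
toroidal ones of ranks $5$ and $6$ are compared with their universal covers,
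and none is found to be universal. Outside that class, the results we know of
concern low ranks. For instance, $[3,3,\infty]$ modulo $7$ gives the universal
polytope $\{\{3,3\},\{3,7\}_8\}$, whereas $[\infty,3,\infty]$ modulo $7$ gives
a polytope which is not universal \cite[\S 3.2]{survey}. Our goal is to show
that from rank $6$ on there is a uniform answer, and that the locally toroidal
polytopes are not typical.

We use the notation of \cite{ms3}. Let
$G=\langle r_0,\ldots,r_{n-1}\rangle=[p_1,\ldots,p_{n-1}]$ be a
crystallographic Coxeter group with connected string diagram, so that each
$p_j\in\{3,4,6,\infty\}$. \textit{Throughout, $p\geq 11$ is prime.} The reduced
group $G^p$ acts on $V=\mathbb Z_p^n$ and preserves a symmetric bilinear form,
which may be singular. The roots $b_0,\ldots,b_{n-1}$ of the generators are a
basis of $V$, and $b_i\cdot b_j\neq 0$ exactly when $|i-j|\leq 1$. Subscripts
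indicate deleted nodes. Thus $G_0=\langle r_1,\ldots,r_{n-1}\rangle$ and
$V_{0,1}=\langle b_2,\ldots,b_{n-1}\rangle$. When $G^p$ is a string C-group, it
is the automorphism group of a regular polytope $\mathcal P(G^p)$, and
\begin{equation}\label{inter}
G_0^p\cap G_{n-1}^p=G_{0,n-1}^p\;.
\end{equation}

A \textit{section} of $G$ is a subgroup generated by consecutive $r_i$'s, and
its \textit{span} is the subspace of $V$ spanned by the corresponding $b_i$'s.
Reduction commutes with passing to sections \cite[Lemma 3.1]{ms2}. A spherical
group is unchanged by reduction. For a Euclidean group with translation
subgroup $T$, the kernel of reduction is $pT$, and the polytope is a toroid
with type vector $(p,0,\ldots,0)$ \cite[\S\S 5--6]{ms1}. In these two cases the
universal polytope is a convex polytope or a Euclidean tessellation. We call
$G$, or a section, \textit{large} if it is neither spherical nor Euclidean. A
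polytope is \textit{cubical} if it is a cube or a toroid of type
$\{4,3,\ldots,3,4\}$.

\begin{THM}\label{main}
Let $G$ be large of rank $n\geq 6$, let $p\geq 11$, and suppose that $G^p$ is a
string C-group. Let $\mathcal U$ be the universal polytope with the same facets
and vertex-figures as $\mathcal P=\mathcal P(G^p)$.

{\rm (a)} If $\mathcal P$ is locally toroidal, or if $\mathcal P$ or its dual
has cubical facets, then $\mathcal U$ is infinite.

{\rm (b)} In every other case $\mathcal U=\mathcal P$.
\end{THM}

The group $U$ of $\mathcal U$ is generated by $\rho_0,\ldots,\rho_{n-1}$,
subject to the relations of $G^p_{n-1}$, the relations of $G_0^p$, and
$(\rho_0\rho_{n-1})^2=1$ \cite[\S 4A]{arp}. We write $\varphi:U\to G^p$ for the
natural epimorphism, and identify $G_0^p$ and $G_{n-1}^p$ with their copies in
$U$. Part (b) says that $\varphi$ is injective. Equivalently, the congruence
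subgroup $G(p)=\ker(G\to G^p)$ is the normal closure of its intersections with
$G_0$ and $G_{n-1}$.

In Section~\ref{triangle} we show that a finite orthogonal group is the amalgam
of the stabilizers of three vectors. The method, which is to prove that a coset
complex is simply connected, is that of Curtis--Tits--Phan theory. The closest
results we know are in \cite{gvm,hr}, on non-singular subspaces, and in
\cite{vog}, on orthonormal frames. Here the inner products are dictated by the
polytope, and singular subspaces cannot be avoided. Section~\ref{criteria}
derives criteria for universality. Section~\ref{infinite} treats the infinite
cases by non-positive curvature, using theorems of Moussong and of Fujiwara and
Manning. The classification is assembled in Section~\ref{class}.

We need the following facts about diagrams. The first three come from the lists
of spherical, Euclidean and hyperbolic Coxeter groups \cite[Chs. 2, 6]{humph};
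see also \cite[10A1]{arp}.
\begin{itemize}
\item[(D1)] Proper sections of spherical or Euclidean groups are spherical.
\item[(D2)] A large group whose proper sections are all spherical is $[4,6]$,
$[6,4]$ or $[6,6]$. These have non-singular spans modulo $p$.
\item[(D3)] Up to duality, a large group of rank at least $5$ with no large
proper section is $[3,4,3,4]$, $[3,3,3,4,3]$, $[3,3,4,3,3]$ or $[3,4,3,3,4]$.
\item[(D4)] A section and the section obtained from it by deleting an end node
never both have singular spans.
\end{itemize}
For (D4), use the recursion
$\det(B)=b_0^2\det(B_0)-(b_0\cdot b_1)^2\det(B_{0,1})$ for Gram determinants. If
two consecutive determinants vanished, so would all smaller ones, down to the
empty determinant $1$. It follows that the radical of any span has dimension at
most $1$.

\section{A Triangle of Orthogonal Groups}\label{triangle}

In this section $E$ is a non-singular orthogonal space over $\mathbb F_q$, with
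$q$ odd. Let $\Omega(E)$ be the group of isometries with determinant $1$ and
trivial spinor norm $\theta$. For a subspace $W$, let $\Omega[W]$ be the
subgroup of $\Omega(E)$ fixing $W^\perp$ pointwise. Thus
$\Omega[W]\cap\Omega[W']=\Omega[W\cap W']$. Note that $W$ contains a
non-singular plane if and only if $\dim W-\dim\rad W\geq 2$.

\begin{LEM}\label{witt}
Let $A$ be a subspace of $E$.

{\rm (a)} If $A^\perp$ contains a non-singular plane, then every isometry of
$A$ onto a subspace of $E$ extends to an element of $\Omega(E)$.

{\rm (b)} Let $f$ be a linear form on $A$, and let $\kappa\in\mathbb F_q$.
Suppose that $A^\perp$ contains a non-singular plane, or that $f$ does not
vanish on $\rad A$. Then there is $u\in E$ with $u^2=\kappa$ and
$u\cdot y=f(y)$ for all $y\in A$.
\end{LEM}

\pf A non-singular plane over $\mathbb F_q$ represents every scalar. For (a),
extend by Witt's theorem, then correct the determinant and spinor norm by
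reflections with roots in the plane. For (b), choose $u_0$ satisfying the
linear conditions. In the first case add a suitable vector of the plane, found
by completing the square. In the second case take $c\in\rad A$ with
$f(c)\neq0$, and use $(u_0+tc)^2=u_0^2+2tf(c)$. \eop

\begin{THM}\label{tri}
Let $q\geq 9$ and $\dim E=n+1\geq 7$. Let $z,x_1,x_2,x_3$ be linearly
independent, and put $W_J=\langle z,x_j\mid j\in J\rangle^\perp$ for
$J\subseteq\{1,2,3\}$. Suppose that $W_J$ and $W_{J\cup\{i\}}$ are never both
singular when $i\notin J$. Then:

{\rm (a)} $\Omega[W_\emptyset]$ is generated by any two of $\Omega[W_1]$,
$\Omega[W_2]$, $\Omega[W_3]$.

{\rm (b)} Homomorphisms from these three subgroups to a group $H$, which agree
on the pairwise intersections, extend to a homomorphism
$\Omega[W_\emptyset]\to H$.
\end{THM}

\pf By hypothesis $\dim\rad W_J\leq 1$. Since $\dim W_J\geq3$, each $W_J$
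contains a non-singular plane.

Say that a vector has \textit{type} $i$ if it has the same square as $x_i$ and
the same inner product with $z$. Vectors of different types $i,j$
\textit{match} if their inner product is $x_i\cdot x_j$. Let $\mathcal C$ be
the $2$-dimensional complex whose simplices are the families of pairwise
matching vectors, of different types, which together with $z$ are linearly
independent. (The type is part of the data of a vertex.) By
Lemma~\ref{witt}(a), $\Omega[W_\emptyset]$ is transitive on the simplices with
a given set of types $J$, and the stabilizer of $(x_j)_{j\in J}$ is
$\Omega[W_J]$.

Part (a), for $W_1$ and $W_2$, follows if the graph on the vertices of types
$1$ and $2$ is connected, and the other pairs follow by symmetry. Part (b)
follows from Tits's lemma \cite[II.12.21]{bh} if, in addition, $\mathcal C$ is
simply connected. We call the vertices of type $1$ \textit{points}.

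Let $d_J$ be the Gram determinant of $z$ and the $x_j$ with $j\in J$. Let $v,w$
have type $1$, and put $\delta=(v-w)^2$. For $J\subseteq\{2,3\}$, let $y_j$
($j\in J$) be vectors of type $j$ which match each other and both $v$ and $w$.
The vector $v-w$ is orthogonal to $z$, to the $y_j$ and to $m=(v+w)/2$, and
$m^2=x_1^2-\delta/4$. Hence the Gram determinant of $z,v,w$ and the $y_j$ is
\begin{equation}\label{gram}
\delta\,\bigl(d_{J\cup\{1\}}-\tfrac14\,\delta\, d_J\bigr)\;.
\end{equation}
Call the pair $(v,w)$ \textit{good} if (\ref{gram}) is non-zero for
$J=\emptyset$, $\{2\}$ and $\{2,3\}$. By hypothesis this excludes at most four
values of $\delta$. So $(v,w)$ is good precisely when $v\cdot w$ lies in a
certain set $S$, with $|S|\geq q-4>q/2$. We shall use two properties of $S$:
\begin{itemize}
\item[(S1)] a linear equation with at least two non-zero coefficients has a
solution with all unknowns in $S$;
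\item[(S2)] no affine hyperplane of $\mathbb F_q^k$ contains $S^k$.
\end{itemize}
If $(v,w)$ is good, then $\langle z,v,w\rangle$ is non-singular of dimension
$3$. Any $a$ of type $2$ which matches $v$ and $w$ is then a vertex adjacent to
both. If also $b$, of type $3$, matches $v$, $w$ and $a$, then $vab$ and $wab$
are triangles of $\mathcal C$.

\step{Step 1. If $(v,w)$ is good, there are paths $vaw$ with $a$ of type $2$,
and they are all homotopic.}

The space $X=\langle z,v,w\rangle^\perp$ is non-singular of dimension
$n-2\geq4$. The vectors $a$ in question have a fixed component in $X^\perp$.
Their component $\bar a$ in $X$ is subject only to $\bar a^2=\nu$, where
$\nu\neq0$ by (\ref{gram}). So they exist. Let $a,a'$ be two of them.

If $\bar a\cdot\bar a'\neq\pm\nu$, then $\langle z,v,w,a,a'\rangle^\perp$ is
non-singular of dimension $n-4\geq2$. By Lemma~\ref{witt}(b), some $b$ of type
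$3$ matches $v,w,a,a'$. Then $vaw$ and $va'w$ are both homotopic to $vbw$.

If $\bar a\cdot\bar a'=\pm\nu$, we pass through a third vertex $a''$ for which
$\bar a''\cdot\bar a$ and $\bar a''\cdot\bar a'$ both differ from $\pm\nu$. When
$\bar a'=\pm\bar a$, take $\bar a''\perp\bar a$. Otherwise $\bar a,\bar a'$
span a plane with radical $\langle\bar a\mp\bar a'\rangle$, and
Lemma~\ref{witt}(b) lets us prescribe $\bar a''\cdot\bar a=0$ and
$\bar a''\cdot\bar a'=s$ for any $s\neq0,\pm\nu$.

We write $[v,w]$ for the homotopy class given by Step 1.

\step{Step 2. For any points $v,w$ there is a point $u$ with $(u,v)$ and
$(u,w)$ good. If $v,w$ are adjacent to a vertex $a$ of type $2$, then $u$ can be
taken adjacent to $a$.}

Let $Z=\langle z\rangle$ or $\langle z,a\rangle$, respectively, and let
$A=Z+\langle v,w\rangle$. We need a linear form $f$ on $A$, with prescribed
values on $Z$ and with $f(v),f(w)\in S$, to which Lemma~\ref{witt}(b) applies.

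If $A=Z+\langle v\rangle$, then $A^\perp$ contains a non-singular plane. As
$w\notin Z$, the value $f(w)$ is a non-constant affine function of $f(v)$, and
(S1) applies. Otherwise $f(v)$ and $f(w)$ can be chosen freely. If $A^\perp$,
which has dimension at least $3$, contains no non-singular plane, then
$\dim\rad A\geq2$. Since $\dim\rad Z\leq1$, we get $\rad A\not\subseteq Z$. By
(S2) we can then make $f$ non-zero on $\rad A$.

In particular, the graph on the vertices of types $1$ and $2$ is connected.
This proves (a).

\step{Step 3. Let $v_1,\ldots,v_4$ be points, with $(v_2,v_3)$ good, and put
$A_0=\langle z,v_2,v_3\rangle$.}

\textit{{\rm (i)} If $v_1\in A_0$, then some point $t\notin A_0$ forms good
pairs with $v_1,v_2,v_3$.}

\textit{{\rm (ii)} If $A=\langle z,v_1,\ldots,v_4\rangle\neq A_0$, then some
point $t$ forms good pairs with all four points.}

No point lies in $\langle z\rangle$. So any non-trivial linear relation among
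$z$ and the $v_i$ involves at least two of the $v_i$. In (i), by (S1), we can
choose compatible values $t\cdot v_i\in S$ for $i=1,2,3$. These and $t\cdot z$
fix the component of $t$ in $A_0$. The other component can be chosen non-zero
with any required square, because $A_0^\perp$ is non-singular of dimension at
least $4$.

In (ii), suppose first that $\dim A=4$. Then there is one relation, and
$A^\perp$ contains a non-singular plane, since $\dim\rad A\leq1$. So (S1) and
Lemma~\ref{witt}(b) apply. If $\dim A=5$, the values $t\cdot v_i$ are free, and
we are done if $A^\perp$ is non-singular. If it is singular, then $\rad A$ is
non-zero and meets $A_0$ trivially, so (S2) and Lemma~\ref{witt}(b) apply.

\step{Step 4. If the points $u,v,w$ are pairwise good, then $[u,v][v,w][w,u]$
is trivial.}

If $u\notin\langle z,v,w\rangle$, then $\langle z,u,v,w\rangle^\perp$ has
dimension at least $3$ and radical of dimension at most $1$. So some $a$ of
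type $2$ matches all three points, and the class is represented by the path
$uavawau$. If $u\in\langle z,v,w\rangle$, take $t$ as in Step 3(i). The
previous case then applies to each of $tuv$, $tvw$ and $twu$.

\step{Step 5. The complex $\mathcal C$ is simply connected.}

We first show that the link of a vertex $b$ of type $3$ is connected. Every
edge lies in a triangle, so it is enough to join two points of the link.
Interchange the roles of types $2$ and $3$ in the definition of a good pair. By
Step 2 we may assume that our two points $v,w$ are good in this sense. Then
$\langle z,v,w,b\rangle$ is non-singular, so some $a$ of type $2$ matches
$v,w,b$. By (\ref{gram}), $vab$ and $wab$ are triangles, as required.

Every closed path is therefore homotopic to one using only types $1$ and $2$.
By Step 2, each piece $vaw$ may be replaced by $vauaw$, whose class is
$[v,u][u,w]$. So we have a closed chain of points in which consecutive pairs
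are good. Suppose its length is at least $4$, and take consecutive points
$v_1,\ldots,v_4$. If they all lie in $A_0$, replace $v_2$ by the point $t$ of
Step 3(i). Now Step 3(ii) gives a point forming good pairs with all four, and
this point can replace the two middle ones. By Step 4, neither move changes the
homotopy class. The chain thus reduces to one of length at most $3$, which is
trivial by Steps 1 and 4. \eop

\section{Criteria for Universality}\label{criteria}

In order to treat singular and non-singular spaces together, we enlarge $V$.
Let $E=V\oplus\langle x\rangle$, where $x\cdot b_0=1$ and $x\cdot b_j=0$ for
$j\geq1$. The Gram determinant of $E$ is $x^2\det(B)-\det(B_0)$, so by (D4) we
can choose $x^2$ to make $E$ non-singular. Write $V=z^\perp$. The reflections
$r_i$ extend to $E$ and fix $z$. An isometry of $E$ which fixes $z$ is
determined by its restriction to $V$; for singular $V$ this is
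\cite[Th. 3.17]{art}. We may therefore regard $G^p$ as acting on $E$. Note that
$G_0^p$ fixes $x$, and that $V_0=\langle z,x\rangle^\perp$.

For an isotropic vector $e$ and $w\perp e$, the \textit{Eichler transformation}
$\tau(e,w)\in\Omega(E)$ is given by
$$ y\mapsto y+(y\cdot e)w-(y\cdot w)e-\tfrac12\,w^2(y\cdot e)e\;.$$
It is additive in $w$, and $\tau(e,w)=\tau(w,-e)$ if $w$ is also isotropic. If
$W=W'\perp\langle e\rangle$ with $W'$ non-singular and $e\neq0$, then the usual
description of the stabilizer of an isotropic vector gives
\begin{equation}\label{semi}
\Omega[W]=\tau(e,W')\rtimes\Omega[W']\;.
\end{equation}

\begin{LEM}\label{large}
Let $H$ be a section of $G$, with span $W$.

{\rm (a)} If $H$ is large, then $\Omega[W]\leq H^p$.

{\rm (b)} If $\dim W\geq4$ and $\Omega[W]\leq H^p$, then $H$ is large.
\end{LEM}

\pf (a) Suppose first that $W$ is non-singular, so that $H^p$ is irreducible on
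$W$. By the classification of Zalesski\u\i{} and Sere\v zkin, as stated in
\cite[Thm. 3.1]{ms1}, either $H^p$ is one of $O(W)$, $O_1(W)$, $O_2(W)$, all of
which contain $\Omega(W)$, or it is the reduction of a finite Coxeter group of
type $A$, $B$, $D$, $E$, $F$ or $H$. In the second case a product of two
reflections has order at most $5$. By (D2), however, $H$ has a branch marked
$6$ or a Euclidean section. So $H^p$ has two reflections whose product has
order $6$ or $p$, and the second case is impossible.

Now let $W$ be singular. By (D4), the two maximal proper sections have
non-singular spans, so neither is Euclidean. By (D2) they are not both
spherical. Hence one of them is large; let $W'$ be its span. Then
$\Omega[W']\leq H^p$ and $W=W'\perp\langle e\rangle$. Rescaling $e$, we may
write the remaining basic root as $w+e$, with $w\in W'$. By
Lemma~\ref{witt}(a), some element of $\Omega[W']$ maps $w$ to $-w$. So $H^p$
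contains the reflections with roots $w+e$ and $w-e$. Their product is a
non-trivial element of $\tau(e,W')$. As $\Omega[W']$ is irreducible on $W'$,
the claim follows from (\ref{semi}).

(b) Let $b$ be a basic root of $H$. If $H$ is not large, its real form is
positive semidefinite, so the integer $2(b\cdot gb)/b^2$ lies in $[-2,2]$ for
every $g\in H$. On the other hand, $W\cap b^\perp$ contains a non-singular
plane. Applying Lemma~\ref{witt} to $A=W^\perp+\langle b\rangle$, we see that
$b\cdot gb$ takes all $p$ values as $g$ runs over $\Omega[W]$. \eop

In particular, if $H$ is large, then $H^p$ contains every reflection which has
its root in $W$ and has the same spinor norm as one of the generators of $H$.

The next theorem requires $G_0$ to be large, and uses the condition
\begin{equation}\label{cent}
\mbox{in $U$, the element $\rho_0$ centralizes the subgroup $\Omega[V_{0,1}]$
of $G_0^p$.}
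\end{equation}
By Lemma~\ref{large}(a), this holds whenever $G_{0,1}$ is large.

\begin{THM}\label{crit}
Let $n\geq6$, let $G^p$ be a string C-group, let $G_0$ be large, and assume
{\rm (\ref{cent})}. Suppose that either {\rm (i)} $p_1=p_2=3$, or {\rm (ii)}
$G_{n-1}$ is large. Then $\varphi:U\to G^p$ is an isomorphism.
\end{THM}

\pf Put $x_1=x$ and $x_2=r_0x$. Let $D_1$ be the copy of $\Omega[V_0]$ in $U$,
and let $D_2=\rho_0D_1\rho_0$. In the notation of Theorem~\ref{tri},
$$W_\emptyset=V,\qquad W_1=V_0,\qquad W_2=r_0V_0,\qquad
W_{12}=V_0\cap b_0^\perp=V_{0,1}\;.$$
By (\ref{cent}), $D_1\cap D_2$ maps onto $\Omega[W_{12}]$. We now choose $x_3$,
and a subgroup $D_3$ which $\varphi$ maps isomorphically onto $\Omega[W_3]$.

In case (i), take $x_3=r_1r_0x$ and $D_3=\rho_1D_2\rho_1$. The group
$\langle\rho_0,\rho_1\rangle\simeq S_3$ permutes the three vectors and the three
subgroups in the same way. So every $D_i\cap D_j$ maps onto $\Omega[W_{ij}]$.
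Here $W_{123}=V_{0,1,2}$.

In case (ii), choose $x_3$ with $\langle z,x_3\rangle^\perp=V_{n-1}$, and let
$D_3$ be the copy of $\Omega[V_{n-1}]$ in $U$. Here $W_{13}=V_{0,n-1}$,
$W_{23}=r_0V_{0,n-1}$ and $W_{123}=V_{0,1,n-1}$. By (\ref{inter}) we have
$\Omega[W_{13}]\leq G_{0,n-1}^p$, so $D_1\cap D_3$ maps onto $\Omega[W_{13}]$.
Conjugating by $\rho_0$, which normalizes $D_3$, gives the same for
$D_2\cap D_3$.

In both cases $\dim W_{123}=n-3$, so $z,x_1,x_2,x_3$ are independent. The
remaining hypothesis of Theorem~\ref{tri} holds by (D4). That theorem shows that
$\varphi$ maps $D=\langle D_1,D_2,D_3\rangle$ isomorphically onto $\Omega[V]$,
and that any two of the $D_i$ generate $D$.

The subgroup $D$ is normal in $U$. Indeed, $\rho_0$ interchanges $D_1$ and
$D_2$, and each $\rho_j$ with $j\geq2$ normalizes both. The element $\rho_1$
permutes the $D_i$ in case (i), and normalizes $D_1$ and $D_3$ in case (ii).

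It now suffices to show that $U=DG_0^p$ or $U=DG_{n-1}^p$. For suppose that
$\varphi(dg)=1$, with $d\in D$ and, say, $g\in G_0^p$. Then
$\varphi(g)\in\Omega[V]\cap G_0^p=\Omega[V_0]$. Hence $g\in D_1$, so $dg\in D$
and $dg=1$.

In case (i), the element $\rho_1\rho_2$ has order $3$, so it lies in $D_1$.
Thus $\rho_0$ commutes with $\rho_1$ modulo $D$. Since $(\rho_0\rho_1)^3=1$, we
get $\rho_0\equiv\rho_1$ modulo $D$, and $U=DG_0^p$.

In case (ii), suppose that $\theta(r_0)=\theta(r_j)$ for some $j$ with
$1\leq j\leq n-2$. Then $\rho_0\rho_j\in D_3$, and $U=DG_0^p$. If
$\theta(r_{n-1})=\theta(r_j)$ for such a $j$, then dually $U=DG_{n-1}^p$.
Otherwise $r_1,\ldots,r_{n-2}$ all have one spinor norm, and $r_0,r_{n-1}$ have
the other. Choose a reflection with root in $V_{0,n-1}$ and spinor norm
$\theta(r_0)$. It lies in $G_0^p\cap G_{n-1}^p$ but not in $G_{0,n-1}^p$,
contrary to (\ref{inter}). \eop

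Two groups with $G_{0,1}$ Euclidean will also arise. For them $G_{0,1}^p$ is
much smaller than $\Omega[V_{0,1}]$, and (\ref{cent}) has to be deduced from the
relation $(\rho_0\rho_1)^3=1$.

\begin{LEM}\label{euc}
Condition {\rm (\ref{cent})} holds for $G=[3,3,4,3,4]$ and for
$G=[3,3,3,3,4,3]$.
\end{LEM}

\pf Here $G_0$ is large, and $G_{0,1}$ is $[4,3,4]$ or $[3,3,4,3]$. The space
$\Lambda=V_{0,1,2}$ is non-singular, of type $B_3$ or $F_4$, and
$V_{0,1}=\Lambda\perp\langle e\rangle$. The translations of $G_{0,1}^p$ form the
group $\tau(e,\Lambda)$, which therefore commutes with $\rho_0$. By (\ref{semi})
we must show that $\rho_0$ centralizes $\Omega[\Lambda]$.

By (D4), $V_0$ is non-singular. So $V_0\cap\Lambda^\perp$ is a hyperbolic plane
$\langle e,f\rangle$, where $f^2=0$ and $e\cdot f=1$. This plane contains $b_1$,
and $r_1$ interchanges $\langle e\rangle$ and $\langle f\rangle$.

Let $\lambda\in\Lambda$ be isotropic, let $\mu\in\Lambda\cap\lambda^\perp$, and
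put $u=\tau(\lambda,\mu)$. We first prove that
\begin{equation}\label{key}
\rho_0\,(u\rho_0u^{-1})\,\rho_0=u^{-1}\rho_0u\;.
\end{equation}
The elements $c_t=\tau(f,t\lambda)=\tau(\lambda,-tf)$ commute with $u$. For
$t,k\in\mathbb Z_p$, put
$$\sigma(t,k)=(c_tu^k)\,\rho_0\,(c_tu^k)^{-1}\;.$$
Since $c_t\in\rho_1\tau(e,\Lambda)\rho_1$, it commutes with
$\rho'=\rho_1\rho_0\rho_1$. Also $\rho'\rho_0\rho'=\rho_1$. Hence
$\rho'\sigma(t,0)\rho'=c_t\rho_1c_t^{-1}$. This is the reflection in $G_0^p$
with root $b_1+t(b_1\cdot f)\lambda$. Conjugation by $\rho_1$ changes $t$ to
$-t$ in this root, and therefore
\begin{equation}\label{line}
\rho_0\,\sigma(t,0)\,\rho_0=\sigma(-t,0)\;.
\end{equation}
Next let $g=\tau(e,j\mu)$, which commutes with $\rho_0$. It fixes $\lambda$ and
maps $f$ to $f+j\mu-\frac12j^2\mu^2e$. Thus
$$gc_tg^{-1}=c_t\,u^{-tj}\,\tau(e,-\tfrac12tj^2\mu^2\lambda)\;.$$
The last factor commutes with $\rho_0$, so $g\sigma(t,0)g^{-1}=\sigma(t,-tj)$.
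Conjugating (\ref{line}) by $g$ gives $\rho_0\sigma(t,k)\rho_0=\sigma(-t,-k)$
for all $k$, provided $t\neq0$. Conjugating again, by the elements $c_tu^k$, we
find that
$$\sigma(P)\,\sigma(Q)\,\sigma(P)=\sigma(2P-Q)$$
whenever $P,Q\in\mathbb Z_p^2$ have different first coordinates. In particular
$\sigma(0,1)=\sigma(1,0)\sigma(2,-1)\sigma(1,0)$, and so
$$\rho_0\,\sigma(0,1)\,\rho_0=\sigma(-1,0)\,\sigma(-2,1)\,\sigma(-1,0)
=\sigma(0,-1)\;.$$
This is (\ref{key}).

Now let $\Lambda'=\langle b_3,b_4,b_5\rangle$, which has type $B_3$ in both
cases. The special orthogonal group of $\Lambda'$ is $PGL_2(p)$, and
$\Omega[\Lambda']\simeq PSL_2(p)$. Every unipotent element of this group has the
form $\tau(\lambda,\mu)$, and so satisfies (\ref{key}). Let $C$ consist of the
elements of $PGL_2(p)$ which lie in $G_0^p$ and commute with $\rho_0$. It
contains the rotation group $S_4$ of $\langle r_3,r_4,r_5\rangle$.

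Suppose that $h\in C$, and that $u$ and $uh$ are both unipotent. The left side
of (\ref{key}) is the same for $u$ and for $uh$. So $h$ commutes with
$u^{-1}\rho_0u$, that is, $uhu^{-1}\in C$. The elements of order $3$ in
$PSL_2(p)$ are conjugate, so we may choose coordinates in which
$$h=\begin{pmatrix}0&-1\\1&1\end{pmatrix}\in S_4\,,\qquad\mbox{and take}\qquad
u=\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$
Then $uh$ is unipotent, and the element $uhu^{-1}h^{-1}$ of $C$ has trace $3$.
An element of order at most $4$ has squared trace $0$, $1$, $2$ or $4$, and $9$
is none of these when $p\geq11$. So $C$ properly contains $S_4$. By Dickson's
list of the subgroups of $PGL_2(p)$ \cite{dick}, $C$ contains
$\Omega[\Lambda']$.

This finishes the first case, in which $\Lambda'=\Lambda$. In the second case
$\Lambda$ has dimension $4$ and square discriminant. Thus $\Omega[\Lambda]$,
modulo its centre, is $PSL_2(p)\times PSL_2(p)$. The image of
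$\Omega[\Lambda']$ is a diagonal subgroup, and hence is maximal. Now $\rho_6$
commutes with $\rho_0$ and does not preserve $\Lambda'$, so $\rho_0$ also
centralizes a second, different, diagonal subgroup. As $\Omega[\Lambda]$ is
perfect, $\rho_0$ centralizes all of it. \eop

\section{Infinite Universal Polytopes}\label{infinite}

For cubical facets we adapt the construction of the Davis--Moussong complex of a
Coxeter group, allowing polygons with an odd number of sides. We use
\textit{Moussong's lemma} \cite[App. I]{davis}. It concerns a finite piecewise
spherical simplicial complex in which every edge has length at least $\pi/2$.
Such a complex is CAT(1), provided that every set of pairwise joined vertices
whose matrix of cosines is positive definite spans a simplex.

\begin{THM}\label{cubical}
Let $n\geq6$, let $G_0$ be large, and let $G_{n-1}$ be $[4,3^{n-3}]$ or
$[4,3^{n-4},4]$. Then $U$ is infinite.
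\end{THM}

\pf Let $\beta=b_0^2$, and let $R$ be the orbit of $b_0$ under $G_0^p$. Then
$b\cdot x=1$ for all $b\in R$. By Lemmas~\ref{witt}(a) and \ref{large}(a), $R$
is invariant under the whole stabilizer of $x$ in $G^p$. Consider the graph
whose vertices are the vectors $gx$ and whose edges are the pairs
$\{gx,gr_0x\}$, for $g\in G^p$. Its edges at $x$ correspond bijectively to the
elements of $R$.

Call $b,b'\in R$ \textit{opposite} if $b\cdot b'=-\beta$. In that case $c=b+b'$
is isotropic and orthogonal to $b$. The reflections in $b$ and $b'$ generate a
dihedral group, under which the orbit of $x$ is the $p$-cycle
$$x_k=x-\frac2\beta\Bigl(kb+\binom k2c\Bigr)\qquad(k\in\mathbb Z_p)\;.$$
These vertices are distinct, since $b\cdot x_k=1-2k$.

A \textit{block} is a single element of $R$ or an opposite pair. A subset
$\Sigma\subseteq R$ is \textit{admissible} if it is a union of mutually
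orthogonal blocks. The groups generated by the reflections in the various blocks
commute, and together they generate a group $K_\Sigma$. The inner product of a
vector in $K_\Sigma x$ with a root of one block depends only on the factor
belonging to that block, and determines the position in the corresponding edge
or cycle. So $K_\Sigma x$ is the vertex set of an embedded product of edges and
$p$-cycles. On this subgraph $K_\Sigma$ is vertex-transitive, and its edges at
$x$ are those in $\Sigma$.

Along each image of such a subgraph under $G^p$, attach the corresponding
Euclidean product of unit segments and regular $p$-gons with unit sides. Faces
of these cells are again such cells. We obtain a finite piecewise Euclidean
complex $Y$, on which $G^p$ acts. The link of $x$ is the simplicial complex of
admissible subsets of $R$. Its edges have length $\pi/2$ for orthogonal pairs,
and $\pi-2\pi/p$ for opposite pairs.

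Suppose that, in a set of pairwise joined vertices of the link, some $b$ is
opposite to both $b'$ and $b''$. On the coefficient vector $(\sqrt2,1,1)$ the
matrix of cosines of $b,b',b''$ takes a value at most
$4-4\sqrt2\cos(2\pi/p)$, which is negative since $p>8$. Hence every pairwise
joined set with positive definite matrix is admissible. By Moussong's lemma the
link is CAT(1). So the universal cover $\widetilde Y$ is CAT(0)
\cite[II.4.1, II.5.2]{bh}.

Fix a lift $\tilde x$ of $x$. The group $G_0^p$ lifts to a group fixing
$\tilde x$. The orbit $\Sigma_0$ of $b_0$ under $G_{0,n-1}^p$ is admissible: it
consists of $n-1$ orthogonal roots in the first case, and of $n-2$ mutually
orthogonal opposite pairs in the second. The group
$G_{n-1}^p=K_{\Sigma_0}G_{0,n-1}^p$ preserves the corresponding cell. It
therefore lifts to a group preserving the lift of that cell at $\tilde x$. The
two lifts agree on $G_{0,n-1}^p$. The commutator of the lifts of $r_0$ and
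$r_{n-1}$ is a covering transformation fixing $\tilde x$, so it is trivial. Thus
$U$ acts on $\widetilde Y$. The action is transitive on edges, because $G_0^p$
is transitive on the edges at $\tilde x$ and $\rho_0$ reverses one of them.

If $U$ were finite, it would fix a point of $\widetilde Y$ \cite[II.2.8]{bh},
and so preserve a cell. This cell is not a vertex, so it would contain every
edge. Then $R$ would be admissible. However, $V_{0,1}$ contains a non-singular
plane, so there is $w\in2b_1+V_{0,1}$ with $w^2=b_1^2$. The reflection $r_w$
lies in $G_0^p$. Since $2(b_0\cdot b_1)^2=\beta\, b_1^2$, we have
$b_0\cdot r_wb_0=-3\beta$, which is not $0$ or $\pm\beta$. This is a
contradiction. \eop

The locally toroidal case is a direct application of the Gromov--Thurston $2\pi$
theorem, in the following form \cite[Thm. 2.7]{fm}. Suppose that a hyperbolic
manifold of finite volume has disjoint toral cusps, whose boundary tori have no
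closed geodesics of length at most $2\pi$. Then the space obtained by replacing
each cusp with a cone on its boundary has a complete, locally CAT(0) metric.

\begin{THM}\label{toroidal}
If $G$ is $[3,3,3,4,3]$, $[3,3,4,3,3]$ or $[3,4,3,3,4]$, then $U$ is infinite.
\end{THM}

\pf Each of these groups has finite index in the symmetry group of the honeycomb
$\{3,3,3,4,3\}$ of $\mathbb H^5$ \cite[12A2]{arp}. The honeycomb has an
invariant horoball packing, in which each horosphere is tessellated by
$\{3,3,4,3\}$ with edges of length $1$. So every parabolic translation in $G$
has length at least $1$ on its horosphere.

The group $G(p)$ is torsion-free, by Minkowski's lemma. Its cusp subgroups are
the $G$-conjugates of the groups $pT$, where $T$ is the translation subgroup of
$G_0$ or $G_5$, whenever that section is Euclidean. Hence $\mathbb H^5/G(p)$ has
toral cusps with no closed geodesics of length less than $p$. Since $p>2\pi$,
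coning off slightly smaller cusps gives a closed, locally CAT(0)
pseudomanifold. Its fundamental group is $G(p)$ modulo the normal closure in $G$
of the groups $pT$, which is $\ker\varphi$. If this group were finite, the
universal cover would be a contractible closed pseudomanifold. That is
impossible, because such a space has a fundamental class modulo $2$. \eop

\section{Modular Polytopes of Ranks $n\geq6$}\label{class}

\noindent\textbf{Proof of Theorem~\ref{main}}. If neither $G_0$ nor $G_{n-1}$ is
large, then $\mathcal P$ is locally toroidal, and $\mathcal U$ is infinite by
(D3) and Theorem~\ref{toroidal}. By duality we may now assume that $G_0$ is
large.

Suppose that $G_{n-1}$ is also large. By (\ref{inter}) and
Lemma~\ref{large}(a), $G_{0,n-1}^p$ contains $\Omega[V_{0,n-1}]$. So $G_{0,n-1}$
is large, by Lemma~\ref{large}(b). Every proper section of $G_{0,n-1}$ is a
proper section of $G_{0,1}$ or of $G_{n-2,n-1}$. If neither of these two groups
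were large, then (D1) would contradict (D2), as $G_{0,n-1}$ has rank at least
$4$. So, by duality, we may take $G_{0,1}$ to be large. Then (\ref{cent}) holds,
and $\mathcal U=\mathcal P$ by Theorem~\ref{crit}(ii).

Suppose next that $G_{n-1}$ is not large. Having rank at least $5$, it is one of
$$[4,3^{n-3}],\quad[4,3^{n-4},4],\quad[3,4,3,3],\quad
[3^{n-2}],\quad[3^{n-3},4],\quad[3,3,4,3]\;.$$
In the first two cases the facets are cubical, and $\mathcal U$ is infinite by
Theorem~\ref{cubical}.

The third case cannot occur. Indeed, here $n=6$ and $|G_5^p|=1152\,p^4$. Let $c$
span $\rad V_5$. Then $x\cdot c\neq0$, because $V_{0,5}$ is non-singular. So
each line in $x+V_5$ parallel to $c$ contains exactly one vector with the same
square as $x$. The orbit of $x$ under $G_5^p$ therefore has at most $p^4$
elements, and its stabilizer has order at least $1152$. At least $288$ elements
of the stabilizer lie in $\Omega(E)$, and hence in $\Omega[V_0]\leq G_0^p$. But
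$G_{0,5}^p\simeq[4,3,3]$ has only $192$ elements of determinant $1$. This
contradicts (\ref{inter}).

In the last three cases $p_1=p_2=3$, and $G_{0,n-1}$ is spherical by (D1). If
$G_{0,1}$ is large, then (\ref{cent}) holds. If not, then $G_0$ is a large group
of rank at least $5$, with no large proper section and with a spherical facet
group. By (D3), $G_0$ is $[3,4,3,4]$ or $[3,3,3,4,3]$, and (\ref{cent}) holds by
Lemma~\ref{euc}. Either way, $\mathcal U=\mathcal P$ by
Theorem~\ref{crit}(i). \eop

\begin{COR}
In case {\rm (b)} of Theorem~{\rm\ref{main}}, every regular polytope with the
same facets and vertex-figures as $\mathcal P$ is finite. If $V$ is
non-singular, there is at most one such polytope besides $\mathcal P$, and its
group is $G^p/\{\pm1\}$.
\end{COR}

\pf The group of such a polytope is $G^p/N$, where $N\cap G_0^p$ is trivial. In
particular $N$ does not contain $\Omega[V]$. If $V$ is non-singular, then
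$\Omega[V]$ is quasisimple and absolutely irreducible on $V$. So $N$ centralizes
it, and $N\leq\{\pm1\}$. \eop

The $3$--infinity groups of \cite[\S 3]{ms3} give examples in all ranks
$n\geq6$. By \cite[Thm. 3.1]{ms3}, $[3^k,\infty^l]^p$ is always a string
C-group.

\begin{COR}
Let $G=[3^k,\infty^l]$, with $l\geq1$ and $n=k+l+1\geq6$, and let $p\geq11$.
Then $\mathcal P(G^p)$ is universal. Moreover, $G^p$ is defined by the Coxeter
relations together with the relations of its sections of rank $5$.
\end{COR}

\pf Every section of rank at least $6$ is either the group of a simplex or falls
under Theorem~\ref{main}(b). Now use induction on the rank. \eop

For example, let $G=[3^{n-2},\infty]$ and $p\nmid n-2$. Then $G^p$ is the
orthogonal group $O_1(n,p,\epsilon)$ \cite[\S 3]{ms3}. It is obtained from $G$
by imposing only the relations of the single section $[3,3,3,\infty]^p$, however
large $n$ may be. Each rank $n\geq6$ thus has infinitely many finite universal
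polytopes whose facets are simplices.

The groups of Lemma~\ref{euc} show how sharply the behaviour can change with the
rank. Both give string C-groups, by \cite[Thms. 2.1, 2.4 and \S 4]{ms3}. The
locally toroidal modular polytope of type $\{3,3,3,4,3\}$ has an infinite
universal cover. Yet if it is prescribed as the vertex-figure of a $7$-polytope
with simplices as facets, the universal polytope is finite, and is the modular
polytope of type $\{3,3,3,3,4,3\}$.

\medskip
\noindent\textbf{Remarks}. We have not treated the ranks $4$ and $5$, or the
primes $3$, $5$ and $7$. Some restriction is necessary. For $p=5$ the group
$[3,3,3,\infty]$ gives a finite polytope with simplices as facets and
$600$-cells as vertex-figures \cite[\S 3]{ms3}, and its universal cover is the
infinite honeycomb $\{3,3,3,5\}$. Theorem~\ref{toroidal} concerns only the
toroids with type vector $(p,0,0,0)$ which occur in modular polytopes. It does
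not settle the conjectures of \cite[\S 12C--E]{arp} for general type vectors.

\begin{thebibliography}{99}

\bibitem{art} E.~Artin, \textit{Geometric Algebra}, Interscience, New York,
1957.

\bibitem{bh} M.~R.~Bridson and A.~Haefliger, \textit{Metric Spaces of
Non-Positive Curvature}, Springer, Berlin, 1999.

\bibitem{davis} M.~W.~Davis, \textit{The Geometry and Topology of Coxeter
Groups}, Princeton University Press, 2008.

\bibitem{dick} L.~E.~Dickson, \textit{Linear Groups, with an Exposition of the
Galois Field Theory}, Teubner, Leipzig, 1901.

\bibitem{fm} K.~Fujiwara and J.~F.~Manning, CAT(0) and CAT($-1$) fillings of
hyperbolic manifolds, \textit{J. Differential Geom.} 85 (2010), 229--269.

\bibitem{gvm} R.~Gramlich and H.~Van Maldeghem, Intransitive geometries,
arXiv:0708.1583.

\bibitem{Gru} B.~Gr\"unbaum, Regularity of graphs, complexes and designs, in
\textit{Probl\`emes combinatoires et th\'eorie des graphes}, Colloq. Internat.
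CNRS 260, 1978, 191--197.

\bibitem{hr} C.~Hoffman and A.~Roberts, On a quasi-Phan theorem for orthogonal
groups, arXiv:0905.2906.

\bibitem{humph} J.~E.~Humphreys, \textit{Reflection Groups and Coxeter Groups},
Cambridge University Press, 1990.

\bibitem{arp} P.~McMullen and E.~Schulte, \textit{Abstract Regular Polytopes},
Cambridge University Press, 2002.

\bibitem{ms1} B.~Monson and E.~Schulte, Reflection groups and polytopes over
finite fields, I, \textit{Adv. in Appl. Math.} 33 (2004), 290--317.

\bibitem{ms2} B.~Monson and E.~Schulte, Reflection groups and polytopes over
finite fields, II, arXiv:math/0601502.

\bibitem{ms3} B.~Monson and E.~Schulte, Reflection groups and polytopes over
finite fields, III, arXiv:0707.4007.

\bibitem{survey} B.~Monson and E.~Schulte, Modular reduction in abstract
polytopes, arXiv:0805.1479.

\bibitem{vog} K.~Vogtmann, A Stiefel complex for the orthogonal group of a
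field, \textit{Comment. Math. Helv.} 57 (1982), 11--21.

\end{thebibliography}

\end{document}
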